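\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

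\title{Topology of independence complexes and chromatic number of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Confirming a conjecture of Kalai and Meshulam, Scott and Seymour showed that a graph has bounded chromatic number if the independence complexes of its induced subgraphs have bounded total Betti number. We prove a theorem of this kind for arbitrary hypergraphs. If the independence complexes of the induced subhypergraphs of $H$ have mod $2$ total Betti number at most $b$, and their homology occurs in at most $s$ different dimensions, then $\chi(H)\le bs+\frac52b(b-1)+1$. This bound depends neither on the sizes of the edges nor on how large the $s$ dimensions are. For $s=1$ we obtain the sharp bound $\chi(H)\le b+1$. Both results follow from a piercing theorem for finite families of open sets, which restricts the homology of their unions and assumes nothing about their intersections. We do not settle whether the dependence on $s$ can be removed.
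\end{abstract}

\section{Introduction}
All graphs, hypergraphs and simplicial complexes in this paper are finite.
The vertex sets that span no edge of a graph $G$ form a simplicial complex $I(G)$, the \textit{independence complex} of $G$.
Coloring $G$ amounts to covering its vertices by faces of $I(G)$.
In the 1990s, Kalai and Meshulam made several conjectures connecting three properties of a graph: it has no induced cycle of length divisible by $3$, the independence complexes of its induced subgraphs have little homology, and its chromatic number is small.

For graphs, these connections have been established.
Graphs with the first property are called \textit{ternary}.
Bonamy, Charbit and Thomass\'e~\cite{BCT} proved that their chromatic number is bounded.
The independence complex of a ternary graph has reduced Euler characteristic $0$ or $\pm1$ by \cite{CSSS}, has total Betti number at most $1$ by \cite{WZ}, and is contractible or homotopy equivalent to a sphere by \cite{Kim22}.
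Scott and Seymour~\cite{SS} proved that any bound on the total Betti numbers of all induced subgraphs gives a bound on the chromatic number.
See \cite{Eng} for related bounds coming from the vanishing of Betti numbers.

Kim~\cite{Kim24} carried the connection between cycles and homology over to hypergraphs, showing that the total Betti number is at most $1$ when no Berge cycle has length divisible by $3$.
Our subject is the connection between homology and coloring for hypergraphs.
Since every simplicial complex is the independence complex of its minimal non-faces, this is a problem about all simplicial complexes, and Kalai and Meshulam posed related conjectures in this generality; see \cite[Section 2]{BK}.
The arguments of \cite{BCT,SS} are built on induced paths and distance layers, which have no evident counterpart here.
We use tensor powers of chain complexes instead.

\subsection{Terminology for colorings and Betti numbers}
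A \textit{hypergraph} $H$ on a nonempty set $V$ is a family of subsets of $V$, called \textit{edges}, each having at least two elements.
The faces of $I(H)$ are the subsets of $V$ that include no edge.
The \textit{chromatic number} $\chi(H)$ is the least number of faces of $I(H)$ whose union is $V$.
For $S\subset V$, the hypergraph $H[S]$ on $S$ consists of the edges of $H$ contained in $S$.

All homology is taken with coefficients in $\F=\F_2$.
For a space $A$, we write $\tilde\beta_i(A)=\dim\tilde H_i(A)$, and we call $\beta(A)=\sum_i\tilde\beta_i(A)$ the \textit{total Betti number} of $A$.
We use three parameters, in each of which $S$ runs over the nonempty subsets of $V$.
\begin{itemize}
\item $b(H)=\max_S\sum_i\tilde\beta_i(I(H[S]))$.
\item $\sigma(H)=\sum_i\max_S\tilde\beta_i(I(H[S]))$.
\item $s(H)$ is the number of dimensions $i$ such that $\tilde\beta_i(I(H[S]))\ne0$ for some $S$.
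\end{itemize}
Both $b(H)$ and $s(H)$ are at most $\sigma(H)$.
The \textit{Leray number} of $I(H)$ is the least $d$ such that no $I(H[S])$ has reduced homology in a dimension $i\ge d$.
It is at least $s(H)$, and it can be much larger.

\subsection{Chromatic numbers of hypergraphs}
The following is our main result.

\begin{theorem}\label{thm:main}
Let $H$ be a hypergraph, and let $b=b(H)$ and $s=s(H)$. Then
\[\chi(H)\le bs+\tfrac52\,b(b-1)+1.\]
In particular, $\chi(H)\le4\sigma(H)^2$ if $H$ has an edge.
\end{theorem}

Thus the Kalai--Meshulam coloring statement holds for all hypergraphs, with a quadratic bound, once the maximum over induced subhypergraphs is taken in each dimension separately.
If every $I(H[S])$ is contractible or homotopy equivalent to a sphere, then Theorem~\ref{thm:main} gives $\chi(H)\le s+1$.
The same bound applies to the $\F_2$-spherical complexes of Faridi and Holleben~\cite{FH}.

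When only one dimension carries homology, we find the exact bound.

\begin{theorem}\label{thm:linear}
If $H$ is a hypergraph with $s(H)\le1$, then $\chi(H)\le b(H)+1$.
\end{theorem}

The complete graph on $b+1$ vertices attains equality.
By Hochster's formula, $s(H)=1$ means that the edge ideal of $H$ has a linear resolution over $\F_2$, and $b(H)$ is then its largest multigraded Betti number.

The closest earlier result we know for hypergraphs is the $(p,q)$-theorem of Alon, Kalai, Matou\v{s}ek and Meshulam~\cite{AKMM}.
Together with Ramsey's theorem, it bounds $\chi(H)$ by a function of $b(H)$ and the Leray number.
Theorem~\ref{thm:main} makes this function linear in the Leray number and quadratic in $b(H)$.
It also applies to classes of unbounded Leray number.
For an example of such a class, take finitely many vectors in general position in $\mathbb{R}^d$, and let the edges be the $(d+1)$-sets whose convex hull contains the origin.
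Each $I(H[S])$ is a simplex or is homotopy equivalent to $\mathbb{S}^{d-1}$, so $b(H),s(H)\le1$ for every $d$.

The full hypergraph analogue of the theorem of Scott and Seymour would bound $\chi(H)$ in terms of $b(H)$ alone.
We do not prove this; see Question~\ref{q1}.

\subsection{Piercing numbers of families of sets}
Let $\cA=(A_v)_{v\in V}$ be a nonempty finite family of nonempty subsets of a topological space, and write $A_S=\bigcup_{v\in S}A_v$.
The \textit{piercing number} $\tau(\cA)$ is the least size of a set of points that meets every $A_v$.
Define $b(\cA)$ and $s(\cA)$ as above, with $A_S$ in place of $I(H[S])$.
Theorems~\ref{thm:main} and \ref{thm:linear} are special cases of the next two statements.

\begin{theorem}[Piercing theorem]\label{thm:pierce}
Let $\cA$ be a finite family of nonempty open sets with $b=b(\cA)<\infty$ and $s=s(\cA)$. Then
\[\tau(\cA)\le bs+\tfrac52\,b(b-1)+1.\]
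\end{theorem}

\begin{theorem}\label{thm:pierce1}
Let $\cA$ be a finite family of nonempty open sets with $s(\cA)\le1$. Then $\tau(\cA)\le b(\cA)+1$.
\end{theorem}

Topological Helly-type theorems, such as those in \cite{AKMM,GPPTW}, restrict the homology of the intersections of the members.
Here only the unions are restricted, and the ambient space is arbitrary.
In Euclidean space we obtain the following.

\begin{corollary}\label{cor:geom}
Let $\cA$ be a finite family of nonempty sets in $\mathbb{R}^d$, where $d\ge2$.
\begin{enumerate}
\item If the members are all open, or all compact and convex, and $b=b(\cA)<\infty$, then $\tau(\cA)\le bd+\frac52b(b-1)+1$.
\item Suppose that the members are compact and convex, and that any $d$ or fewer of them have a common point. If $\mathbb{R}^d\setminus A_S$ has at most $h$ bounded components for every $S$, then $\tau(\cA)\le h+1$.
\end{enumerate}
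\end{corollary}

The case $d=2$ of (2) was proved, in a stronger form, by Dallant and Schnider~\cite[Theorem 3.1]{DS}.

The proof of Theorem~\ref{thm:pierce} has the following outline.
If $N$ points cannot pierce $\cA$, then the $N$-th tensor powers of the chain complexes of the sets $A_S$ assemble into an exact complex.
We choose a direct summand of this complex, using an idempotent of the symmetric group, in which an extremal homology class has nothing to cancel against.

Several ingredients have precedents.
For graphs, our spectral sequence is a form of the one used by Babson and Kozlov~\cite{BaK} to study Hom complexes.
Detecting dimension by the vanishing of Schur functors is an idea from Deligne~\cite{Del}.
The filtrations of functors by rank and by degree come from generic representation theory; see Kuhn~\cite{Kuhn}.
The extremal choice in Section~\ref{sec:extremal} is in the spirit of the tropical combinatorial Nullstellensatz of Grigoriev and Podolskii~\cite{GP}.

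\subsection*{Organization}
Section~\ref{sec:pre} collects the algebraic background.
Theorem~\ref{thm:pierce} is proved in Section~\ref{sec:pierce}, and Theorem~\ref{thm:pierce1} in Section~\ref{sec:single}.
In Section~\ref{sec:color}, we deduce the results on hypergraphs and convex sets, and we close with examples and questions.

\section{Preliminary}\label{sec:pre}
Here we fix notation and state the standard results that we use.
For homology theory we follow \cite{Hat}.
Since $\F$ has characteristic $2$, no signs are needed in differentials or in permutations of tensor factors.

A \textit{cube} $M$ on $V$ consists of $\F$-vector spaces $M(S)$ for $S\subset V$, together with compatible linear maps $M(S)\to M(S')$ for $S\subset S'$.
Let $K(M)$ be the cochain complex with
\[K^j(M)=\bigoplus_{|S|=j}M(S),\]
whose differential is the sum of the maps $M(S)\to M(S\cup\{v\})$ with $v\notin S$.
We denote its cohomology by $h^j(M)$.

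\begin{proposition}\label{prop:cube}
\begin{enumerate}[(a)]
\item A short exact sequence of cubes induces a long exact sequence of the groups $h^j$.
\item If there is $v\in V$ such that $M(S)\to M(S\cup\{v\})$ is an isomorphism for every $S$, then $h^j(M)=0$ for all $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) holds because $K$ preserves exact sequences. In (b), $K(M)$ is the mapping cone of an isomorphism, up to a shift.
\end{proof}

Let $\mu=(\mu_1,\ldots,\mu_n)$ be a sequence of nonnegative integers with sum $N$, and let $\mu^+$ be its decreasing rearrangement.
The \textit{permutation module} $M^\mu$ of the symmetric group $\fS_N$ has as a basis the words of length $N$ in which the letter $l$ occurs $\mu_l$ times.
We write $\lambda\unrhd\mu^+$ if each partial sum of $\lambda$ is at least the corresponding partial sum of $\mu^+$.
A partition is \textit{strict} if its nonzero parts are distinct.

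\begin{proposition}\label{prop:sym}
For every strict partition $\lambda$ of $N$ there is an idempotent $e_\lambda\in\F[\fS_N]$ with the following properties.
\begin{enumerate}[(a)]
\item If $e_\lambda M^\mu\ne0$, then $\lambda\unrhd\mu^+$. Moreover, $\dim e_\lambda M^\lambda=1$.
\item For $r\ge2$ and $\rho=(r-1,r-2,\ldots,1)$, we have
\[\sum_{\mu=(\mu_1,\ldots,\mu_r)}(\dim e_\rho M^\mu)\,z_1^{\mu_1}\cdots z_r^{\mu_r}=\prod_{1\le i<j\le r}(z_i+z_j).\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D^\lambda$ be the absolutely simple module indexed by $\lambda$ \cite[Theorem 11.5]{Jam}.
Choose $e_\lambda$ so that $\F[\fS_N]e_\lambda$ is its projective cover.
Then $\dim e_\lambda M$ is the multiplicity of $D^\lambda$ as a composition factor of $M$, and (a) is \cite[Theorem 12.1]{Jam}.

The partition $\rho$ is a $2$-core.
Hence $D^\rho$ is the Specht module of $\rho$, and it is not a composition factor of any other Specht module \cite[Section 6.1]{JK}.
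By Young's rule, $\dim e_\rho M^\mu$ is the Kostka number $K_{\rho\mu}$.
So the sum in (b) is the Schur polynomial of $\rho$, which equals $\prod_{i<j}(z_i^2-z_j^2)/\prod_{i<j}(z_i-z_j)$.
\end{proof}

Let $\Fb$ be an algebraic closure of $\F$, and identify its nonzero elements with the complex roots of unity of odd order by a group isomorphism.
The \textit{Brauer character} of a finite-dimensional $\Fb[\Gamma]$-module, for a finite group $\Gamma$, sends each $g\in\Gamma$ of odd order to the complex sum of its eigenvalues.
It determines the composition factors of the module.
If $P$ is projective with Brauer character $\pi$, and $E$ has Brauer character $\varphi$, then
\begin{equation}\label{eq:brauer}
\dim\Hom_\Gamma(P,E)=\frac1{|\Gamma|}\sum_{g\text{ of odd order}}\overline{\pi(g)}\,\varphi(g).
\end{equation}
See \cite[Chapter 18]{Ser}.
We also need the Steinberg module, for which we refer to \cite[Chapter 9]{Hum}.

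\begin{proposition}\label{prop:st}
The group $\GL_n(\F)$ has a simple projective module $\St_n$ over $\Fb$ whose Brauer character, at an element of odd order with eigenvalues $\zeta_1,\ldots,\zeta_n$, equals $\prod_{i<j}(\zeta_i+\zeta_j)$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:pierce} : piercing theorem}\label{sec:pierce}
In this section and the next, $\cA=(A_v)_{v\in V}$ is a finite family of nonempty open sets, and we write $\tau=\tau(\cA)$, $b=b(\cA)<\infty$ and $s=s(\cA)$.
For $S\subset V$, define a graded vector space $X(S)$ by
\[X(S)_q=\tilde H_{q-1}(A_S).\]
The space $X(\varnothing)$ is $\F$ in degree $0$.
If $S\ne\varnothing$, then $X(S)_0=0$ and $\dim X(S)\le b$.
Let
\[0=m_0<m_1<\cdots<m_s\]
be the degrees in which some $X(S)$ is nonzero.

By a \textit{graded space} we mean a finite-dimensional graded $\F$-vector space concentrated in these degrees.
Maps between graded spaces are linear and preserve degrees.
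In this section, a \textit{functor} is a covariant functor from graded spaces to finite-dimensional $\F$-vector spaces, and it need not be additive.
For a functor $G$, we write $h^j(G)$ for the cohomology of the cube $S\mapsto G(X(S))$.

\subsection{A spectral sequence}
For an idempotent $e\in\F[\fS_N]$, put $\Phi(Y)=eY^{\otimes N}$.
We call $\Phi$ a \textit{test functor of order $N$}.
The space $\Phi(Y)$ is graded by total degree, and its part of degree $q$ defines a functor $\Phi_q$.
A tensor product of test functors is a test functor, and the orders add.
The following lemma is the only place where the piercing number enters.

\begin{lemma}\label{lem:ss}
Let $\Phi$ be a test functor of order $N$, where $1\le N<\tau$.
Then there is a spectral sequence converging to zero, with $E_2^{j,q}=h^j(\Phi_q)$ and differentials $E_k^{j,q}\to E_k^{j+k,\,q+k-1}$.
In particular, if $h^j(\Phi_q)\ne0$, then there is $k\ge2$ such that
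\[h^{j+k}(\Phi_{q+k-1})\ne0\quad\text{or}\quad h^{j-k}(\Phi_{q-k+1})\ne0.\]
\end{lemma}
\begin{proof}
Let $C(S)$ be the augmented chain complex spanned by the empty simplex and by the singular simplices whose image lies in a single $A_v$ with $v\in S$.
We place a simplex with $q$ vertices in degree $q$.
Since the sets $A_v$ are open, the homology of $C(S)$ is $X(S)$ by \cite[Proposition 2.21]{Hat}.
Consider the double complex
\[D^{j,q}=\bigoplus_{|S|=j}\big(C(S)^{\otimes N}\big)_q.\]
Its horizontal differential is that of $K$, and its vertical differential is the boundary map.

We first show that its rows are exact.
The space $C(V)^{\otimes N}$ has a basis of tuples $x=(x_1,\ldots,x_N)$ of simplices, and each $C(S)^{\otimes N}$ is spanned by some of these tuples.
So every row is a direct sum of complexes $K(M_x)$, where $M_x(S)=\F$ if $x\in C(S)^{\otimes N}$ and $M_x(S)=0$ otherwise.
Pick a point in the image of each nonempty $x_i$.
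As $N<\tau$, some $A_v$ contains none of these points, and so it contains the image of no nonempty $x_i$.
Hence $M_x(S)=M_x(S\cup\{v\})$ for all $S$, and $K(M_x)$ is exact by Proposition~\ref{prop:cube}~(b).

The group $\fS_N$ acts on $D$ and commutes with both differentials.
Therefore $eD$ is a direct summand of $D$, and its rows are exact as well.
It has finitely many columns, so its total complex is exact.
Now filter $eD$ by columns.
The K\"unneth isomorphism is natural and $\fS_N$-equivariant, so $E_1^{j,q}=\bigoplus_{|S|=j}\Phi_q(X(S))$.
Thus $E_2^{j,q}=h^j(\Phi_q)$, as required.
\end{proof}

\subsection{Visible spaces}
Let $Y$ be a graded space, with automorphism group $\Aut(Y)=\prod_q\GL(Y_q)$.
For a graded space $Z$, let $F_Y(Z)$ be the vector space with a basis element $[\phi]$ for each injective map $\phi:Y\to Z$.
A map $f:Z\to Z'$ sends $[\phi]$ to $[f\phi]$ if $f\phi$ is injective, and to $0$ otherwise.
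This makes $F_Y$ a functor.

Let $K_Y$ be the complex of the cube $S\mapsto F_Y(X(S))$.
The group $\Aut(Y)$ acts freely on the injective maps by precomposition.
So $K_Y$ is a bounded complex of free right $\F[\Aut(Y)]$-modules.
We say that $Y$ is \textit{visible} if $K_Y$ is not exact.
In that case, let $J(Y)$ be the largest $j$ with $H^j(K_Y)\ne0$.

\begin{lemma}\label{lem:top}
Let $M$ be a left $\F[\Aut(Y)]$-module.
If $Y$ is not visible, then $K_Y\otimes_{\Aut(Y)}M$ is exact.
If $Y$ is visible and $J=J(Y)$, then this complex has no cohomology above degree $J$, and its cohomology in degree $J$ is $H^J(K_Y)\otimes_{\Aut(Y)}M$.
\end{lemma}
\begin{proof}
A surjection onto a projective module splits.
Apply this repeatedly, starting from the top degree.
If $Y$ is not visible, we find that $K_Y$ is split exact.
Otherwise $K_Y$ is the direct sum of a split exact complex and a complex that vanishes above degree $J$, and the claim follows from the right exactness of the tensor product.
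\end{proof}

The space $Y=X(\varnothing)$ is visible, since its complex $K_Y$ is a single copy of $\F$.
On the other hand, $K_Y=0$ when $\dim Y>\max(b,1)$.
Let $r$ be the largest dimension of a visible space, so that $1\le r\le\max(b,1)$.
Let $\cY$ consist of one space from each isomorphism class of visible spaces of dimension $r$.
This set is finite and nonempty.

\begin{lemma}\label{lem:visible}
If a functor $G$ vanishes on all graded spaces of dimension less than $r$, then
\[h^j(G)\cong\bigoplus_{Y\in\cY}H^j\big(K_Y\otimes_{\Aut(Y)}G(Y)\big)\quad\text{for all }j.\]
\end{lemma}
\begin{proof}
Suppose, more generally, that $G$ vanishes in dimensions less than $n$.
Define
\[\varepsilon:\bigoplus_{\dim Y=n}F_Y\otimes_{\Aut(Y)}G(Y)\longrightarrow G,\qquad[\phi]\otimes x\longmapsto G(\phi)x,\]
where the sum is over isomorphism classes.
This is a natural transformation.
Indeed, if $f\phi$ is not injective, then it factors through a space of dimension less than $n$, and so $G(f\phi)=0$.
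Moreover, $\varepsilon$ is an isomorphism on every space of dimension at most $n$.
Hence $\ker\varepsilon$ and $\coker\varepsilon$ vanish in dimensions less than $n+1$.

We show by downward induction on $n$ that $h^*(G)=0$ whenever $n>r$.
This is clear for $n>\max(b,1)$, since then $G(X(S))=0$ for all $S$.
In the inductive step, $\ker\varepsilon$ and $\coker\varepsilon$ have no cohomology.
By Proposition~\ref{prop:cube}~(a), $\varepsilon$ induces an isomorphism on $h^*$.
Its source has no cohomology by Lemma~\ref{lem:top}, because no space of dimension $n$ is visible.

For $n=r$, it follows again that $\varepsilon$ induces an isomorphism on $h^*$.
By Lemma~\ref{lem:top}, only the summands with $Y$ visible contribute.
\end{proof}

\subsection{Lowest degree parts of test functors}
The \textit{degree sequence} of a graded space lists the degrees of a homogeneous basis in nondecreasing order.
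For a strict partition $\lambda$ of $N$, let $\Phi^\lambda(Y)=e_\lambda Y^{\otimes N}$.

\begin{lemma}\label{lem:weight}
Let $\lambda$ be a strict partition, and let $Y$ have degree sequence $a_1\le\cdots\le a_n$.
If $\lambda$ has more than $n$ nonzero parts, then $\Phi^\lambda(Y)=0$.
Otherwise $\Phi^\lambda(Y)\ne0$, and its lowest degree is $\sum_l\lambda_la_l$.
\end{lemma}
\begin{proof}
A homogeneous basis of $Y$ gives a decomposition $Y^{\otimes N}=\bigoplus_\mu M^\mu$, where $\mu=(\mu_1,\ldots,\mu_n)$ and $M^\mu$ lies in degree $\sum_l\mu_la_l$.
By Proposition~\ref{prop:sym}~(a), only the summands with $\lambda\unrhd\mu^+$ contribute to $\Phi^\lambda(Y)$.
There is no such summand if $\lambda$ has more than $n$ nonzero parts.
Otherwise the summand $\mu=\lambda$ contributes.
For every contributing $\mu$, the rearrangement inequality and summation by parts give $\sum_l\mu_la_l\ge\sum_l\mu_l^+a_l\ge\sum_l\lambda_la_l$.
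\end{proof}

By Lemma~\ref{lem:top}, top cohomology classes are detected by tensor products over $\Aut(Y)$.
Such a product of two nonzero modules can be zero.
The next lemma shows how to prevent this.

\begin{lemma}\label{lem:generator}
Let $Y$ be a graded space of dimension $r\ge2$, let $\rho=(r-1,\ldots,1)$, and let $P$ be the lowest degree part of $\Phi^\rho(Y)$.
Let $L$ be a right module and $M$ a left module over $\F[\Aut(Y)]$, both nonzero and finite-dimensional. Then
\[L\otimes_{\Aut(Y)}\big(M\otimes P^{\otimes4}\big)\ne0.\]
\end{lemma}
\begin{proof}
The dual of this space is $\Hom_{\Aut(Y)}(P^{\otimes4},M^*\otimes L^*)$.
Extending scalars does not change its dimension.
So it suffices to show that, over $\Fb$, the module $P^{\otimes4}$ has a nonzero homomorphism to every simple module.

Let $a_1\le\cdots\le a_r$ be the degree sequence of $Y$, and let $g\in\Aut(Y)$ have odd order.
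Over $\Fb$, choose a homogeneous basis of eigenvectors of $g$, with eigenvalues $\zeta_1,\ldots,\zeta_r$.
By Proposition~\ref{prop:sym}~(b), the Brauer character of $\Phi^\rho(Y)_q$ at $g$ is the coefficient of $z^q$ in $\prod_{i<j}(\zeta_iz^{a_i}+\zeta_jz^{a_j})$.
The lowest coefficient is
\[\prod_{\substack{i<j\\a_i=a_j}}(\zeta_i+\zeta_j)\cdot\prod_{\substack{i<j\\a_i<a_j}}\zeta_i.\]
The second factor is a product of powers of the determinants of $g$ on the spaces $Y_q$, so it equals $1$.
Thus $P$ has the same Brauer character as the outer tensor product of the modules $\St_{\dim Y_q}$ with $Y_q\ne0$.
That product is simple, so it is isomorphic to $P$ over $\Fb$.
Every simple module of $\Aut(Y)$ over $\Fb$ is an outer tensor product of simple modules.
Hence the lemma follows from the claim below.

\begin{claim}\label{claim:st}
For $\Gamma=\GL_n(\F)$ and every simple $\Fb[\Gamma]$-module $E$, we have $\Hom_\Gamma(\St_n^{\otimes4},E)\ne0$.
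\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:st}]
The case $n=1$ is trivial, so let $n\ge2$.
Let $\pi$ be the Brauer character of $\St_n$, and put $D=\pi(1)=2^{n(n-1)/2}$.

Let $g\ne1$ have odd order and eigenvalues $\zeta_1,\ldots,\zeta_n$.
The characteristic polynomial of $g$ is defined over $\F$, so squaring permutes the multiset of eigenvalues. Therefore
\[\prod_{\substack{i<j\\\zeta_i\ne\zeta_j}}|\zeta_i+\zeta_j|=\prod_{\substack{i<j\\\zeta_i\ne\zeta_j}}\frac{|\zeta_i^2-\zeta_j^2|}{|\zeta_i-\zeta_j|}=1.\]
The eigenvalues are not all equal, since otherwise they would equal $1$ and $g$ would be the identity.
So at least $n-1$ pairs are unequal, and $|\pi(g)|\le D/2^{n-1}$.

Applying \eqref{eq:brauer} with both modules equal to $\St_n$ gives $\sum_g|\pi(g)|^2=|\Gamma|$, where $g$ runs over the elements of odd order.
Also $|\Gamma|=D\prod_{i=1}^n(2^i-1)<2^nD^2$. Hence
\[\sum_{g\ne1}|\pi(g)|^4<2^nD^2\cdot\frac{D^2}{2^{2n-2}}\le D^4.\]
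The module $\St_n^{\otimes4}$ is projective, and the Brauer character of $E$ has absolute value at most $\dim E$.
So \eqref{eq:brauer} yields
\[\dim\Hom_\Gamma(\St_n^{\otimes4},E)\ge\frac{\dim E}{|\Gamma|}\Big(D^4-\sum_{g\ne1}|\pi(g)|^4\Big)>0.\]
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}
This proves the lemma.
\end{proof}

\subsection{An extremal class}\label{sec:extremal}
We can now choose the test functor.

\begin{proof}[Proof of Theorem~\ref{thm:pierce}]
For $1\le l\le r$ and $0\le i\le s$, define the positive integer
\[w_l(i)=s+1-i+5(r-l).\]
Define $\psi_l:\{m_0,\ldots,m_s\}\to\mathbb{Z}$ by $\psi_l(m_0)=0$ and
\[\psi_l(m_{i+1})-\psi_l(m_i)=w_l(i)\,(m_{i+1}-m_i).\]
The slopes of $\psi_l$ to the right of $m_i$ are at most $w_l(i)$, and those to the left of $m_i$ are at least $w_l(i)+1$.
Hence, for all $i$ and all $m\in\{m_0,\ldots,m_s\}$,
\begin{equation}\label{eq:concave}
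\psi_l(m)-\psi_l(m_i)\le w_l(i)\,(m-m_i)-\max(0,m_i-m).
\end{equation}

For $Z\in\cY$, write $a_1(Z)\le\cdots\le a_r(Z)$ for its degree sequence, and put $\Psi(Z)=\sum_l\psi_l(a_l(Z))$.
Choose $Y\in\cY$ such that
\begin{enumerate}[(i)]
\item $J(Y)-\Psi(Y)$ is as large as possible, and
\item subject to (i), $J(Y)$ is as small as possible.
\end{enumerate}
Write $a_l(Y)=m_{i_l}$, so that $i_1\le\cdots\le i_r$. For $Z\in\cY$, let
\[w(Z)=\sum_{l=1}^rw_l(i_l)\,a_l(Z)\quad\text{and}\quad\delta(Z)=\sum_{l=1}^r\max\big(0,a_l(Y)-a_l(Z)\big).\]
By (i) and \eqref{eq:concave}, every $Z\in\cY$ satisfies
\begin{equation}\label{eq:key}
J(Z)-J(Y)\le\Psi(Z)-\Psi(Y)\le w(Z)-w(Y)-\delta(Z).
\end{equation}

\begin{claim}\label{claim:N}
Let $N=\sum_{l=1}^rw_l(i_l)$. Then $\tau\le N$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:N}]
Put $\lambda_l=s+1-i_l+(r-l)$ for $1\le l\le r$.
Then $\lambda$ is a strict partition with exactly $r$ nonzero parts.
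With $\rho=(r-1,\ldots,1)$, let
\[\Phi=\Phi^\lambda\otimes(\Phi^\rho)^{\otimes4},\]
where the second factor is omitted if $r=1$.
Since $\lambda_l+4(r-l)=w_l(i_l)$, this is a test functor of order $N$.
By Lemma~\ref{lem:weight}, it vanishes in dimensions less than $r$, and the lowest degree of $\Phi(Z)$ is $w(Z)$ for each $Z\in\cY$.
Lemma~\ref{lem:visible} gives
\[h^j(\Phi_q)\cong\bigoplus_{Z\in\cY}H^j\big(K_Z\otimes_{\Aut(Z)}\Phi(Z)_q\big).\]
Together with Lemma~\ref{lem:top}, this shows the following.
\begin{equation}\label{eq:support}
\text{If }h^j(\Phi_q)\ne0,\text{ then some }Z\in\cY\text{ has }J(Z)\ge j\text{ and }w(Z)\le q.
\end{equation}

Moreover, $h^{J(Y)}(\Phi_{w(Y)})$ has the direct summand $H^{J(Y)}(K_Y)\otimes_{\Aut(Y)}\Phi(Y)_{w(Y)}$, and this summand is nonzero.
For $r=1$, this holds because $\Aut(Y)$ is trivial.
For $r\ge2$, it follows from Lemma~\ref{lem:generator}, because $\Phi(Y)_{w(Y)}=M\otimes P^{\otimes4}$, where $M$ and $P$ are the lowest degree parts of $\Phi^\lambda(Y)$ and $\Phi^\rho(Y)$.

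Suppose that $N<\tau$.
By Lemma~\ref{lem:ss} and \eqref{eq:support}, there are $k\ge2$ and $Z\in\cY$ for which one of the following holds.
\begin{enumerate}[(a)]
\item $J(Z)\ge J(Y)+k$ and $w(Z)\le w(Y)+k-1$.
\item $J(Z)\ge J(Y)-k$ and $w(Z)\le w(Y)-k+1$.
\end{enumerate}
In case (a), we have $J(Z)-J(Y)>w(Z)-w(Y)$, contrary to \eqref{eq:key}.
In case (b), we have $w(Z)<w(Y)$.
So $a_l(Z)<a_l(Y)$ for some $l$, and $\delta(Z)\ge1$. Then \eqref{eq:key} gives
\[-k\le J(Z)-J(Y)\le\Psi(Z)-\Psi(Y)\le w(Z)-w(Y)-1\le-k.\]
Equality holds throughout.
Thus $J(Z)-\Psi(Z)=J(Y)-\Psi(Y)$ and $J(Z)<J(Y)$, contrary to (ii).
\renewcommand{\qedsymbol}{$\blacksquare$}
\end{proof}

It remains to estimate $N$.
If $r=1$, then $N\le s+1$.
This is within the claimed bound, because either $b\ge1$ or $b=s=0$.
Let $r\ge2$.
Since $K_Y\ne0$, the space $Y$ embeds in some $X(S)$, and $S\ne\varnothing$ because $\dim X(\varnothing)=1$.
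Hence $r\le b$, and $i_l\ge1$ for every $l$. Therefore
\[N\le rs+5\sum_{l=1}^r(r-l)\le bs+\tfrac52\,b(b-1).\qedhere\]
\end{proof}

\section{Homology in a single dimension}\label{sec:single}
In this section we prove Theorem~\ref{thm:pierce1}.
The case $s=0$ is covered by Theorem~\ref{thm:pierce}, and the statement is empty if $b=\infty$.
So let $s=1$ and $b<\infty$, and put $m=m_1$ and $W(S)=X(S)_m$.
Functors are now defined on ungraded finite-dimensional $\F$-vector spaces, and $h^j(G)$ is the cohomology of the cube $S\mapsto G(W(S))$.
Let $T^n(Z)=Z^{\otimes n}$.

\begin{lemma}\label{lem:tensor}
For $1\le n<\tau$, we have $h^{nm+1}(T^n)\cong\F$, and $h^j(T^n)=0$ for all other $j$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:ss} with $N=n$ and $e=1$.
The second page has at most two nonzero rows.
The row $q=0$ consists of $E_2^{0,0}=\F$, and the row $q=nm$ consists of the groups $h^j(T^n)$.
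The only differential that can be nonzero goes from position $(0,0)$ to position $(nm+1,nm)$.
The lemma follows because the spectral sequence converges to zero.
\end{proof}

For a functor $G$ and linear maps $f_1,\ldots,f_n:Z\to Z'$, put
\[\Delta_G(f_1,\ldots,f_n)=\sum_{I\subset\{1,\ldots,n\}}G\Big(\sum_{i\in I}f_i\Big).\]
We say that $G$ has \textit{degree at most $n$} if $\Delta_G(f_1,\ldots,f_{n+1})$ is always zero.
This property passes to subfunctors, quotients and finite direct sums.
The functor $T^n$ has it, because each term $f_{i_1}\otimes\cdots\otimes f_{i_n}$ occurs an even number of times in the expansion.

\begin{lemma}\label{lem:degree}
Let $0\le n<\tau$. If $G$ has degree at most $n$, then $h^j(G)=0$ for all $j>nm+1$.
\end{lemma}
\begin{proof}
We use induction on $n$.
If $n=0$, then $G(f)=G(0)$ for every map $f$.
So $G$ sends every map to an isomorphism, and Proposition~\ref{prop:cube}~(b) applies.

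Let $n\ge1$.
Among all functors of degree at most $n$, choose $G$ with $h^J(G)\ne0$ and $J$ as large as possible.
This is possible because $J\le|V|$.
Suppose that $J>nm+1$.
The identity
\[\Delta_G(f+f',f_2,\ldots,f_n)+\Delta_G(f,f_2,\ldots,f_n)+\Delta_G(f',f_2,\ldots,f_n)=\Delta_G(f,f',f_2,\ldots,f_n)=0\]
shows that $\Delta_G$, with $n$ arguments, is linear in each of them.
Let $p_1,\ldots,p_n$ be the coordinate functions on $\F^n$. We obtain a natural transformation
\[\alpha:T^n\otimes G(\F^n)\to G,\qquad z_1\otimes\cdots\otimes z_n\otimes x\longmapsto\Delta_G(z_1p_1,\ldots,z_np_n)\,x,\]
where $z_ip_i$ is the map $y\mapsto p_i(y)z_i$.

Consider maps $f_i=z_i\xi_i:Z\to Z'$ of rank at most one, where $z_i\in Z'$ and $\xi_i\in Z^*$.
With $\xi=(\xi_1,\ldots,\xi_n):Z\to\F^n$, we have
\[\Delta_G(f_1,\ldots,f_n)=\Delta_G(z_1p_1,\ldots,z_np_n)\,G(\xi).\]
So the image of $\Delta_G(f_1,\ldots,f_n)$ lies in $\im\alpha$.
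By linearity, the same holds for arbitrary $f_1,\ldots,f_n$.
Hence $\coker\alpha$ has degree at most $n-1$, and $h^J(\coker\alpha)=0$ by induction.
It follows that $h^J(\im\alpha)\ne0$.
However, in the exact sequence
\[h^J\big(T^n\otimes G(\F^n)\big)\to h^J(\im\alpha)\to h^{J+1}(\ker\alpha),\]
the first term is zero by Lemma~\ref{lem:tensor}, and the last is zero by the choice of $J$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pierce1}]
We may assume that $\tau\ge2$. Let $n=\tau-1$ and $J=nm+1$.
We show that $h^J(\Lambda^n)\ne0$, where $\Lambda^n$ is the exterior power.
Then some $W(S)$ has dimension at least $n$, so that $n\le b$.

For $n=1$ this is Lemma~\ref{lem:tensor}, so let $n\ge2$.
By Lemma~\ref{lem:degree}, $h^J$ is right exact on functors of degree at most $n$.
The symmetric power $\Sym^n$ is the cokernel of the map $\bigoplus_{i=1}^{n-1}T^n\to T^n$ with components $1+\theta_i$, where $\theta_i$ exchanges the factors $i$ and $i+1$.
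Each $\theta_i$ acts as the identity on $h^J(T^n)\cong\F$, since $\F$ has no other invertible element.
So each $1+\theta_i$ acts as zero, and $h^J(\Sym^n)\cong\F$.

The kernel $R$ of $\Sym^n\to\Lambda^n$ is spanned by the products $z_1^2z_2\cdots z_{n-1}$.
Over $\F$, such a product is linear in each $z_i$.
Thus $R$ is a quotient of $T^{n-1}$, and $h^J(R)=0$ by Lemma~\ref{lem:degree}.
Therefore $h^J(\Sym^n)\to h^J(\Lambda^n)$ is injective, and $h^J(\Lambda^n)\ne0$.
\end{proof}

\section{Bounds on the chromatic numbers}\label{sec:color}
We now return to hypergraphs and to sets in Euclidean space.

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:linear}}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:linear}]
For $v\in V$, let $A_v$ be the set of points of the geometric realization of $I(H)$ whose barycentric coordinate at $v$ is positive.
This set is open, and it is nonempty because $\{v\}$ is a face.
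For nonempty $S$, the union $A_S$ deformation retracts onto $I(H[S])$, by shrinking the coordinates outside $S$ to zero and normalizing.
So $\cA=(A_v)_{v\in V}$ satisfies $b(\cA)=b(H)$ and $s(\cA)=s(H)$.

A point in the relative interior of a face $F$ lies in $A_v$ exactly when $v\in F$.
Hence $\tau(\cA)=\chi(H)$, and Theorems~\ref{thm:pierce} and \ref{thm:pierce1} give the two bounds.

Finally, if $H$ has an edge, then a minimal edge induces the boundary of a simplex, so $\sigma=\sigma(H)\ge1$.
Since $b,s\le\sigma$, we get $\chi(H)\le\sigma^2+\frac52\sigma(\sigma-1)+1\le4\sigma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
If the members are compact and convex, replace them by their open $\epsilon$-neighborhoods.
For small $\epsilon$, the nerve does not change.
So the piercing number is unchanged, and by the nerve theorem so are the homotopy types of the unions.
An open subset of $\mathbb{R}^d$ has no homology in dimensions at least $d$.
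Thus $s(\cA)\le d$, and Theorem~\ref{thm:pierce} gives (1).

In (2), the nerve of every subfamily contains all sets of at most $d$ of its vertices.
So its reduced homology vanishes below dimension $d-1$, and $s(\cA)\le1$.
By Alexander duality, $\tilde\beta_{d-1}(A_S)$ is the number of bounded components of $\mathbb{R}^d\setminus A_S$, for the original compact sets.
Hence $b(\cA)\le h$, and Theorem~\ref{thm:pierce1} applies.
\end{proof}

\begin{remark}
The coefficient field matters.
Let $I(H)$ be the six-vertex triangulation of the real projective plane.
Every proper induced subcomplex is a simplex or is homotopy equivalent to a circle, and the whole complex is rationally acyclic.
With rational coefficients we would therefore have $b=s=1$.
However, $\chi(H)=3$, because no two triangles of this complex are disjoint.
So Theorems~\ref{thm:main} and \ref{thm:linear}, as stated, both fail over $\mathbb{Q}$.
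\end{remark}

\subsection{The number of dimensions}
By Theorem~\ref{thm:main}, if $b(H)$ is bounded and $\chi(H)$ is large, then the number of dimensions carrying homology grows at least linearly in $\chi(H)$.
For graphs this situation cannot occur, by \cite{SS}.
For hypergraphs we leave it open.

\begin{question}\label{q1}
Is $\chi(H)$ bounded by a function of $b(H)$ alone? Does $b(H)\le1$ imply $\chi(H)\le3$?
\end{question}

A positive answer to the second part would show that ternary graphs are $3$-colorable, a possibility raised in \cite{BCT,CSSS}.
Our bound $s+1$ gives this only for $s\le2$, where the $5$-cycle shows that it is sharp.

\begin{remark}
For infinite families, no bound in terms of $b$ alone is possible.
Consider the complements in $\mathbb{S}^d$ of all hyperplanes through the origin of $\mathbb{R}^{d+1}$.
The union of any nonempty subfamily is the complement of a linear subspace in $\mathbb{S}^d$, so it is homotopy equivalent to a sphere.
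Yet any $d$ points lie on such a hyperplane, so $d+1$ points are needed to pierce the family.
\end{remark}

We also do not know whether the quadratic dependence on $\sigma(H)$ is necessary.

\begin{question}\label{q2}
Does every hypergraph $H$ satisfy $\chi(H)\le\sigma(H)+1$?
\end{question}

Theorems~\ref{thm:main} and \ref{thm:linear} answer this positively when $b(H)\le1$ and when $s(H)\le1$, respectively.
Equality holds for complete graphs.
It also holds for the complete join of $k$ copies of the $5$-cycle, whose independence complex is a disjoint union of $k$ pentagons: here $\sigma=(2k-1)+k$ and $\chi=3k$.

\begin{thebibliography}{99}

\bibitem{AKMM} N. Alon, G. Kalai, J. Matou\v{s}ek and R. Meshulam, Transversal numbers for hypergraphs arising in geometry, \textit{Adv. in Appl. Math.} 29 (2002), 79--101.

\bibitem{BaK} E. Babson and D. N. Kozlov, Proof of the Lov\'asz conjecture, \textit{Ann. of Math.} 165 (2007), 965--1007.

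\bibitem{BK} I. B\'ar\'any and G. Kalai, Helly-type problems, \textit{Bull. Amer. Math. Soc.} 59 (2022), 471--502.

\bibitem{BCT} M. Bonamy, P. Charbit and S. Thomass\'e, Graphs with large chromatic number induce $3k$-cycles, arXiv:1408.2172.

\bibitem{CSSS} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Proof of the Kalai--Meshulam conjecture, \textit{Israel J. Math.} 238 (2020), 639--661.

\bibitem{DS} J. Dallant and P. Schnider, Efficiently stabbing convex polygons and variants of the Hadwiger--Debrunner $(p,q)$-theorem, arXiv:2002.06947.

\bibitem{Del} P. Deligne, Cat\'egories tensorielles, \textit{Mosc. Math. J.} 2 (2002), 227--248.

\bibitem{Eng} A. Engstr\"om, Chromatic numbers from edge ideals: Graph classes with vanishing syzygies are polynomially $\chi$-bounded, arXiv:2512.21800.

\bibitem{FH} S. Faridi and T. Holleben, Spherical complexes, arXiv:2311.07727.

\bibitem{GPPTW} X. Goaoc, P. Pat\'ak, Z. Pat\'akov\'a, M. Tancer and U. Wagner, Bounding Helly numbers via Betti numbers, in \textit{A Journey through Discrete Mathematics}, Springer, 2017, 407--447.

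\bibitem{GP} D. Grigoriev and V. V. Podolskii, Tropical combinatorial Nullstellensatz and sparse polynomials, \textit{Found. Comput. Math.} 20 (2020), 753--781.

\bibitem{Hat} A. Hatcher, \textit{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hum} J. E. Humphreys, \textit{Modular Representations of Finite Groups of Lie Type}, London Math. Soc. Lecture Note Series 326, Cambridge University Press, 2006.

\bibitem{Jam} G. D. James, \textit{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{JK} G. James and A. Kerber, \textit{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Kim22} J. Kim, The homotopy type of the independence complex of graphs with no induced cycles of length divisible by $3$, \textit{European J. Combin.} 104 (2022), 103534.

\bibitem{Kim24} J. Kim, Topology of independence complexes and cycle structure of hypergraphs, arXiv:2408.14321.

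\bibitem{Kuhn} N. J. Kuhn, Generic representations of the finite general linear groups and the Steenrod algebra: II, \textit{$K$-Theory} 8 (1994), 395--428.

\bibitem{SS} A. Scott and P. Seymour, Induced subgraphs of graphs with large chromatic number. X. Holes of specific residue, \textit{Combinatorica} 39 (2019), 1105--1132.

\bibitem{Ser} J.-P. Serre, \textit{Linear Representations of Finite Groups}, Graduate Texts in Math. 42, Springer, 1977.

\bibitem{WZ} H. Wu and W. Zhang, The Betti number of the independence complex of ternary graphs, arXiv:2011.10939.

\end{thebibliography}

\end{document}
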